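\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sR}{\mathcal{R}_{t_0}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\DeclareMathOperator{\diag}{diag}

\title[Cosine Families on Metric Graphs]
{Cosine Families on Metric Graphs by the Method of Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

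\begin{document}

\begin{abstract}
A theorem of Engel and Kramar Fijav\v{z} gives a condition under which a second order differential operator with matrix coefficients and non-local boundary conditions generates a cosine family on $\rL^p(\RR_+,\CC^\ell)\times\rL^p([0,1],\CC^m)$, $1\le p<\infty$. We give a short, elementary proof of the full theorem, including the description of the phase space. It rests on continuing travelling waves step by step and needs no theory of boundary perturbations. As a by-product, the hypothesis of the theorem is shown to be equivalent to a determinant condition.
\end{abstract}

\maketitle

\section{Introduction}

With a linear operator $G$ on a Banach space $X$ one associates the Cauchy problems
\begin{equation}\label{eq:acp}
(\mathrm{ACP}_1)\ \begin{cases}\dot x(t)=Gx(t),\quad t\ge0,\\ x(0)=x_0,\end{cases}
\qquad
(\mathrm{ACP}_2)\ \begin{cases}\ddot x(t)=Gx(t),\quad t\ge0,\\ x(0)=x_0,\ \dot x(0)=x_1.\end{cases}
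\end{equation}
Both are well-posed as soon as $G$ generates a cosine family, and the first is then governed by an analytic semigroup of angle $\frac\pi2$, see \cite[Sect.~3.14]{ABHN}.

For diffusion and waves on a metric graph with $\ell$ infinite and $m$ finite edges, $G$ is the operator $a(\cdot)\frac{d^2}{ds^2}$ on $\rL^p(\RR_+,\CC^\ell)\times\rL^p([0,1],\CC^m)$. Engel and Kramar Fijav\v{z} \cite[Thm.~2.3]{EKF19} considered the boundary conditions
\[
\Phi_0f=0,\qquad \Phi_1(f'+Bf)=0,
\]
where $\Phi_0,\Phi_1$ are given by measures on the edges and $B$ is a bounded operator. They proved that $G$ generates a cosine family whenever a certain operator $\sR$ on $\rL^p([0,t_0],\CC^{\ell+2m})$ is invertible. For instance, if $\ell=0$ and the conditions read $V_0f(0)+V_1f(1)=0$ and $W_0f'(0)-W_1f'(1)=0$, the hypothesis becomes
\begin{equation}\label{eq:det-intro}
\det\begin{pmatrix}V_1&V_0\\ W_1\,a(1)^{-1/2}&W_0\,a(0)^{-1/2}\end{pmatrix}\ne0 .
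\end{equation}
The purpose of this note is to give a simpler proof of their theorem, restated as Theorem~\ref{thm:main} below, with the same hypotheses and the same conclusion.

\smallskip
Evolution equations on networks are most often treated by Hilbert space methods, see \cite{Ali,KMS,Mug}. For $p=2$ such methods also reach non-self-adjoint Laplacians \cite{Hus} and hyperbolic systems \cite{KMN} whose boundary conditions couple values at the endpoints. In the generality of Theorem~\ref{thm:main} the only proof known to us is the original one. It applies a perturbation theorem of Weiss--Staffans type \cite{ABE} to a first order system, shows that the resulting semigroup is a group, squares the generator, and perturbs the square. The companion paper \cite{EKF22} on transport equations relies on the same perturbation theorem.

\smallskip
Compared with this route, the proof given here
\begin{itemize}
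\item writes the underlying semigroup down, so that the perturbation theorem disappears together with extrapolation spaces, Dirichlet operators and boundary control systems;
\item reaches the phase space by one integration in time, without groups, squares of generators or perturbation results for cosine families;
\item deals with both kinds of edges, non-diagonal $a$ and $B\neq0$ in a single pass.
\end{itemize}
From semigroup theory we need only the definitions and three textbook facts, which are stated in Appendix~\ref{app}.

\smallskip
The idea is the following. Measured in travel time, a wave on the graph consists of profiles which are translated at unit speed. To translate them for a time $t_0$ one has to know $\ell+2m$ new pieces of length $t_0$, one for each end of an edge. The boundary conditions form a linear equation for these pieces, and the operator in this equation is $\sR$. If it is invertible, the profiles can be continued in exactly one way, and translating the continuation gives a semigroup.

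The ingredients of this argument are not new. The first order system with $B$ as a bounded term, its characteristic coordinates and the estimate in Lemma~\ref{lem:K} are adapted from \cite{EKF19}. The reduction of hyperbolic boundary value problems to delay equations is classical \cite{CK}, and is used for networks in \cite{Klo,CMS}. The method of steps is a standard tool for such equations \cite{HVL}. The scheme ``continue, translate, restrict'', with the functional equation obtained from uniqueness of the continuation, is Lord Kelvin's method of images as developed by Bobrowski \cite{Bob}. See \cite{CKW} for Robin conditions and, closest to our Lemma~\ref{lem:shift}, \cite{BM} for a particular non-local condition on an interval. Our contribution is the observation that the hypothesis of \cite{EKF19} is exactly the unique solvability of one step, and that the whole theorem follows from this.

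\smallskip
Sections~\ref{ssec:setup} and~\ref{ssec:main} contain the statement and the complete proof. The remaining parts are supplements. In Section~\ref{ssec:det} we show that the hypothesis always reduces to a condition like \eqref{eq:det-intro}, and in Section~\ref{sec:appl} we apply this to non-local vertex conditions.

\section{Generation of cosine families}

\subsection{The setup}\label{ssec:setup}
Fix $1\le p<\infty$ and integers $\ell,m\ge0$ with $N:=\ell+2m>0$. With $\RR_+:=[0,\infty)$ put
\begin{align*}
X&:=\rL^p(\RR_+,\CC^\ell)\times\rL^p([0,1],\CC^m),\\
X_k&:=\rW^{k,p}(\RR_+,\CC^\ell)\times\rW^{k,p}([0,1],\CC^m),\quad k=1,2,\\
\sC&:=\rC_0(\RR_+,\CC^\ell)\times\rC([0,1],\CC^m).
\end{align*}
Here $\rC_0$ refers to vanishing at infinity, so $X_1\hookrightarrow\sC$. The norm of a vector of functions is the sum of the norms of its components. The superscripts $e$ and $i$ mark the ``external'' part on $\RR_+$ and the ``internal'' part on $[0,1]$. All coefficient matrices are block diagonal, with an $\ell\times\ell$ block defined on $\RR_+$ and an $m\times m$ block defined on $[0,1]$. The standing hypotheses are those of \cite{EKF19}.

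\begin{asu}\label{asu}\leavevmode
\begin{enumerate}
\item[(i)] $\CC^N=Y_0\oplus Y_1$, and $\Phi_0\in\sL(\sC,Y_0)$, $\Phi_1\in\sL(\sC,Y_1)$.
\item[(ii)] $B\in\sL(X)$ and $BX_1\subseteq X_1$.
\item[(iii)] The matrix function $a=q\lambda q^{-1}$ is Lipschitz continuous. Here $q$ is Lipschitz continuous, $q$ and $q^{-1}$ are bounded, $\lambda$ is diagonal with positive diagonal entries, and those of $\lambda^e$ are bounded and bounded away from $0$.
\end{enumerate}
\end{asu}

We study the operator
\begin{equation}\label{eq:G}
Gf:=af'',\qquad D(G):=\{f\in X_2:\Phi_0f=0,\ \Phi_1(f'+Bf)=0\}
\end{equation}
on $X$, and we equip $V:=\{f\in X_1:\Phi_0f=0\}$ with the norm of $X_1$. Set
\[
\mu:=\sqrt\lambda,\qquad c:=q\mu q^{-1},\qquad \bar\Phi_1:=\Phi_1c^{-1},
\]
so that $c^2=a$. Since $q(s)^{-1}-q(r)^{-1}=q(s)^{-1}(q(r)-q(s))q(r)^{-1}$, the function $q^{-1}$ is Lipschitz continuous, and hence so is $\lambda=q^{-1}aq$. It follows that $q,\mu,c$ and their inverses are bounded and Lipschitz continuous. They therefore act as bounded multiplication operators on $X$, $X_1$ and $\sC$.

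The ``travel times'' $\varphi^e$, $\varphi^i$ and $\tau$ are the vectors with components
\[
\varphi^e_k(s):=\int_0^s\frac{dr}{\mu^e_k(r)},\qquad
\varphi^i_j(s):=\int_0^s\frac{dr}{\mu^i_j(r)},\qquad
\tau_j:=\varphi^i_j(1).
\]
Vector functions are composed component by component, and a hat denotes extension by zero. For $t_0>0$ and $u=(u^1,u^2,u^3)\in\rW^{1,p}([0,t_0],\CC^\ell\times\CC^m\times\CC^m)$ with $u(0)=0$ define
\begin{equation}\label{eq:R}
(\sR u)(t):=(\bar\Phi_1+\Phi_0)\,q\binom{0}{\hat u^2(t+\varphi^i-\tau)}
+(\bar\Phi_1-\Phi_0)\,q\binom{\hat u^1(t-\varphi^e)}{\hat u^3(t-\varphi^i)},
\quad t\in[0,t_0].
\end{equation}
This is the operator of \cite[Lem.~2.2]{EKF19}, with the products denoted there by $J_{\varphi^e}Q_t$, $J_{\bar\varphi^i}S_t$ and $J_{\bar\varphi^i}R_t$ written out.

\subsubsection*{Profiles}
Formula \eqref{eq:R} suggests working in the space of ``profiles''
\[
Z:=\rL^p((-\infty,0],\CC^\ell)\times\prod_{j=1}^m\rL^p[-\tau_j,0]\times\prod_{j=1}^m\rL^p[-\tau_j,0]\times\rL^p(\RR_+,\CC^\ell)
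=:\prod_{k=1}^{N+\ell}\rL^p(J_k).
\]
Thus the interval $J_k$ has right endpoint $0$ if $k\le N$, while $J_k=\RR_+$ if $k>N$. Let $Z_1:=\prod_k\rW^{1,p}(J_k)$. We write $z^1,\dots,z^4$ for the four blocks of $z\in Z$ and $z_k$ for its scalar components, and we set
\begin{equation}\label{eq:S}
z^+:=\binom{z^4(\varphi^e)}{z^2(\varphi^i-\tau)},\qquad
z^-:=\binom{z^1(-\varphi^e)}{z^3(-\varphi^i)},\qquad
Sz:=\bigl(q(z^++z^-),\,q(z^+-z^-)\bigr).
\end{equation}
Every substitution in \eqref{eq:S} is a bi-Lipschitz $\rC^1$-map of an edge onto the corresponding $J_k$. Hence $S:Z\to X\times X$ is an isomorphism which maps $Z_1$ onto $X_1\times X_1$, and
\begin{equation}\label{eq:Psi}
\Psi z:=(\bar\Phi_1+\Phi_0)\,qz^++(\bar\Phi_1-\Phi_0)\,qz^-
\end{equation}
is bounded from $\prod_k\rC_0(J_k)$ to $\CC^N$. By the Riesz--Markov theorem, $\Psi z=\sum_k\int_{J_k}z_k\,d\eta_k$ with finite $\CC^N$-valued Borel measures $\eta_k$. We denote by $|\eta_k|$ the sum of the variations of the components of $\eta_k$.

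Continued profiles will lie in the space $\widetilde Z$ of all tuples $F$ of measurable functions $F_k:J_k\cup\RR_+\to\CC$, taken modulo null functions, such that
\[
\|F\|_{(r)}:=\sum_{k=1}^{N+\ell}\|F_k\|_{\rL^p(J_k\cup[0,r])}<\infty\qquad\text{for all }r\ge0.
\]
For $z\in Z$ and $u\in\rL^p([0,t_0],\CC^N)$ we regard $\hat z$ and $\hat u$ as elements of $\widetilde Z$, the last $\ell$ components of $\hat u$ being zero. For $F\in\widetilde Z$ and $t\ge0$ put
\[
\pi_tF:=\bigl(F_k(t+\cdot)|_{J_k}\bigr)_k\in Z,\qquad
(\sK F)(t):=\sum_{k=1}^{N+\ell}\int_{J_k}F_k(t+x)\,d\eta_k(x).
\]
Then $\|\pi_tF\|\le\|F\|_{(t)}$, and $(\sK F)(t)=\Psi\pi_tF$ whenever $\pi_tF\in\prod_k\rC_0(J_k)$.

\begin{lem}\label{lem:K}
For $F\in\widetilde Z$ the function $\sK F$ is well-defined almost everywhere on $\RR_+$, and
\[
\|\sK F\|_{\rL^p([0,r],\CC^N)}\le\max_k|\eta_k|(J_k)\cdot\|F\|_{(r)}\qquad\text{for all }r>0.
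\]
Moreover, $u\mapsto(\sK\hat u)|_{[0,t_0]}$ is the unique bounded extension of \eqref{eq:R} to $\rL^p([0,t_0],\CC^N)$. We keep the symbol $\sR$ for it.
\end{lem}

\begin{proof}
Choose Borel representatives of the $F_k$. If $x\in J_k$, then $x+[0,r]\subseteq J_k\cup[0,r]$. So Minkowski's integral inequality yields
\begin{equation}\label{eq:mink}
\Bigl\|\int_{I}|F_k(\cdot+x)|\,d|\eta_k|(x)\Bigr\|_{\rL^p[0,r]}\le|\eta_k|(I)\cdot\|F_k\|_{\rL^p(J_k\cup[0,r])}
\end{equation}
for every interval $I\subseteq J_k$. For $I=J_k$ this gives absolute convergence almost everywhere and the estimate. Applied to the difference of two representatives, it shows that their choice does not matter. If $u$ is as in \eqref{eq:R} and $t\le t_0$, then $\pi_t\hat u$ is continuous with compact support, and the right-hand side of \eqref{eq:R} equals $\Psi\pi_t\hat u=(\sK\hat u)(t)$. Such $u$ are dense, which proves the last claim.
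\end{proof}

\subsection{The main result}\label{ssec:main}

\begin{thm}[Engel and Kramar Fijav\v{z}]\label{thm:main}
Under Assumption~\ref{asu}, suppose that $\sR\in\sL(\rL^p([0,t_0],\CC^N))$ is invertible for some $t_0>0$. Then the operator $G$ in \eqref{eq:G} generates a cosine family on $X$, and its phase space is $V\times X$.
\end{thm}

The proof has two parts. Both concern the first order operators
\begin{alignat*}{2}
Pg&:=c\,(g'+Bg),&\qquad D(P)&:=V,\\
Qh&:=a\,(c^{-1}h)',&D(Q)&:=\{h\in X_1:\bar\Phi_1h=0\},\\
\sG(h,g)&:=(Pg,Qh),&D(\sG)&:=D(Q)\times V .
\end{alignat*}
In the first part we suppose that $\sG$ generates a $C_0$-semigroup $(\sT(t))_{t\ge0}$ on $X\times X$ and deduce the theorem. In the second part we show that $\sG$ is a generator.

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
As $c$, $c^{-1}$ and $B$ are bounded, the graph norm of $P$ is equivalent to the norm of $V$. So $(f,g)\mapsto(f,Pf,g)$ identifies $V\times X$ with a closed subspace of $X^3$. Given $(f,g)\in V\times X$, let
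\[
(h(t),v(t)):=\sT(t)(Pf,g),\qquad w(t):=f+\int_0^tv(r)\,dr,\qquad U(t)(f,g):=(w(t),v(t)).
\]
By Theorem~\ref{thm:app}(a), $\int_0^tv(r)\,dr$ belongs to $V$ and is mapped by $P$ to $h(t)-Pf$. Hence
\begin{equation}\label{eq:Pw}
w(t)\in V\qquad\text{and}\qquad Pw(t)=h(t).
\end{equation}
Under our identification the orbit of $(f,g)$ is therefore $(w,h,v)$, so the operators $U(t)$ are bounded on $V\times X$ and strongly continuous in $t$. By \eqref{eq:Pw}, starting from $(w(r),v(r))$ instead of $(f,g)$ replaces $h,v$, and then also $w$, by their translates by $r$. Thus $(U(t))_{t\ge0}$ is a $C_0$-semigroup. Since $\dot w(0)=g$ always exists in $X$, the orbit is differentiable at $0$ if and only if $(h,v)$ is, that is, if and only if $(Pf,g)\in D(\sG)$. The generator of $(U(t))_{t\ge0}$ is consequently
\[
(f,g)\mapsto(g,QPf)\qquad\text{with domain }D(QP)\times V.
\]

For $f\in V$ we have $Bf\in X_1$, so $Pf\in X_1$ if and only if $f\in X_2$. In this case $\bar\Phi_1Pf=\Phi_1(f'+Bf)$. This shows that
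\[
D(QP)=D(G)\qquad\text{and}\qquad QPf=Gf+a\,(Bf)'.
\]
By the closed graph theorem $B\in\sL(X_1)$, so $(f,g)\mapsto(0,a(Bf)')$ is bounded on $V\times X$. Subtracting it, we see from Theorem~\ref{thm:app}(b) that $(f,g)\mapsto(g,Gf)$ with domain $D(G)\times V$ is a generator on $V\times X$. Finally, the standard inequality $\|f'\|\le C(\|f\|+\|f''\|)$ shows that the graph norm of $G$ is equivalent to the norm of $X_2$. Hence $G$ is closed, $[D(G)]\hookrightarrow V\hookrightarrow X$, and Theorem~\ref{thm:app}(c) gives the assertion.
\end{proof}

The invertibility of $\sR$ is used only in the next lemma.

\begin{lem}\label{lem:shift}
If $\sR$ is invertible, then the operator
\[
Az:=z',\qquad D(A):=\{z\in Z_1:\Psi z=0\},
\]
generates a $C_0$-semigroup on $Z$.
\end{lem}

\begin{proof}
\emph{Continuation.} We claim that for each $z\in Z$ there is exactly one $F\in\widetilde Z$ with
\begin{equation}\label{eq:cont}
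\pi_0F=z\qquad\text{and}\qquad\sK F=0\ \text{ a.e. on }\RR_+.
\end{equation}
The first condition leaves only $F_1,\dots,F_N$ on $\RR_+$ to be chosen. If $u$ denotes their restriction to $[0,t_0]$, then $\|F-\hat z-\hat u\|_{(t_0)}=0$. By Lemma~\ref{lem:K} we get $\sK F=\sK\hat z+\sR u$ on $[0,t_0]$. So $\sK F$ vanishes on $[0,t_0]$ if and only if
\[
u=Lz:=-\sR^{-1}\bigl((\sK\hat z)|_{[0,t_0]}\bigr),
\]
and $L$ is bounded. Since $\sK$ commutes with left translations, the second condition in \eqref{eq:cont} is equivalent to
\[
(F_1,\dots,F_N)(nt_0+\cdot)|_{[0,t_0]}=L\,\pi_{nt_0}F\qquad\text{for }n=0,1,2,\dots
\]
The right-hand side involves only $z$ and the values of $F_1,\dots,F_N$ on $[0,nt_0]$. This recursion therefore defines a unique $F=:Ez$, and $\|F\|_{((n+1)t_0)}\le(1+\|L\|)\,\|F\|_{(nt_0)}$. In particular, $E:Z\to\widetilde Z$ is linear and bounded with respect to each seminorm $\|\cdot\|_{(r)}$.

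\smallskip
\emph{The semigroup.} The operators $T(t):=\pi_tE$ are bounded on $Z$, and they are strongly continuous in $t$ because translation is continuous in $\rL^p$. The translate $(Ez)(t+\cdot)$ solves \eqref{eq:cont} with $T(t)z$ in place of $z$. By uniqueness,
\begin{equation}\label{eq:ET}
E\,T(t)z=(Ez)(t+\cdot).
\end{equation}
Applying $\pi_r$ gives $T(r)T(t)=T(r+t)$. Let $A_0$ be the generator of this $C_0$-semigroup.

\smallskip
\emph{The generator.} Let $z\in D(A_0)$ and $F:=Ez$. By \eqref{eq:ET},
\[
\tfrac1t\bigl(F(t+\cdot)-F\bigr)=E\,\tfrac1t\bigl(T(t)z-z\bigr)\longrightarrow EA_0z\qquad\text{as }t\downarrow0
\]
in each seminorm $\|\cdot\|_{(r)}$. In the sense of distributions the same quotients tend to $F'$. Hence $F_k\in\rW^{1,p}(J_k\cup[0,r])$ for all $k$ and $r$, so $z\in Z_1$, and $A_0z=z'$. Moreover, we may take $F_k$ bounded and continuous on each of these intervals. By dominated convergence $\sK F$ is then continuous, so it vanishes everywhere and $\Psi z=(\sK F)(0)=0$. Thus $A_0\subseteq A$.

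Conversely, let $z\in D(A)$, pick $\omega\in\rho(A_0)$ and set $y:=z-(\omega-A_0)^{-1}(\omega-A)z$. Then $y\in D(A)$ and $y'=\omega y$, so $y_k(x)=\xi_ke^{\omega x}$ with constants $\xi_k$. The same formula on $J_k\cup\RR_+$ defines $F\in\widetilde Z$ with $\pi_tF=e^{\omega t}y$ and $(\sK F)(t)=e^{\omega t}\Psi y=0$. Hence $F=Ey$ and $T(t)y=e^{\omega t}y$. It follows that $y$, and therefore $z$, belongs to $D(A_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
Let $z\in Z_1$ and $(h,g):=Sz$. The chain rule gives $(z')^\pm=\pm\mu\,(z^\pm)'$. Writing $\Lambda f:=q\mu\,(q^{-1}f)'$, we obtain from \eqref{eq:S} and \eqref{eq:Psi}
\[
Sz'=(\Lambda g,\Lambda h)\qquad\text{and}\qquad\Psi z=\bar\Phi_1h+\Phi_0g .
\]
As $Y_0\cap Y_1=\{0\}$, the last sum vanishes only if both terms do. Hence $SAS^{-1}$ is the operator $(h,g)\mapsto(\Lambda g,\Lambda h)$ with domain $D(\sG)$, and it is a generator by Lemma~\ref{lem:shift}. By the product rule,
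\[
\Lambda f=cf'+q\mu\,(q^{-1})'f,\qquad Pg=cg'+cBg,\qquad Qh=ch'+a\,(c^{-1})'h,
\]
and in each case the last term is a bounded operator on $X$. So $\sG$ is a bounded perturbation of $SAS^{-1}$, and it is a generator by Theorem~\ref{thm:app}(b).
\end{proof}

\begin{rem}
(i) The argument works for any $t_0$ at which $\sR$ is invertible. There is no need to compare $t_0$ with the travel times $\tau_j$.

(ii) If $q$ and $\lambda$ are constant and $B=0$, both bounded perturbations vanish. Then $\sT(t)=S\pi_tES^{-1}$, and the function $w$ from the first part is a formula of d'Alembert type for the solution of $(\mathrm{ACP}_2)$.
\end{rem}

\subsection{Invertibility via ``boundary matrices''}\label{ssec:det}
Choose bases of $Y_0$ and $Y_1$. Splitting off the point masses at the ends of the edges, we can write
\begin{align*}
\Phi_0f&=V_0^ef^e(0)+V_0^if^i(0)+V_1^if^i(1)+\Phi_0^\circ f,\\
\Phi_1f&=W_0^ef^e(0)+W_0^if^i(0)-W_1^if^i(1)+\Phi_1^\circ f
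\end{align*}
with uniquely determined matrices, where $\Phi_0^\circ$ and $\Phi_1^\circ$ are given by measures without mass at the endpoints. These two remainders have no influence on the hypothesis of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:det}
Under Assumption~\ref{asu}, the operator $\sR$ is invertible for some $t_0>0$ if and only if
\begin{equation}\label{eq:det}
\det\begin{pmatrix}
V_0^e&V_1^i&V_0^i\\[2pt]
W_0^e\,c^e(0)^{-1}&W_1^i\,c^i(1)^{-1}&W_0^i\,c^i(0)^{-1}
\end{pmatrix}\ne0 .
\end{equation}
In this case $G$ generates a cosine family on $X$ with phase space $V\times X$.
\end{cor}

\begin{proof}
Let $M$ be the matrix with columns $\eta_1(\{0\}),\dots,\eta_N(\{0\})$, and let $H$ be the matrix in \eqref{eq:det}. For the blocks $z^1,z^2,z^3$ in \eqref{eq:S}, the point $x=0$ corresponds to $s=0$, $s=1$ and $s=0$, respectively. So \eqref{eq:Psi} gives, with respect to $Y_0\oplus Y_1$,
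\[
M=\diag(-\mathrm{Id},\mathrm{Id})\cdot H\cdot\diag\bigl(q^e(0),-q^i(1),q^i(0)\bigr).
\]
Thus \eqref{eq:det} says that $M$ is invertible. Let $0<\delta\le t_0$, and let $u\in\rL^p([0,t_0],\CC^N)$ vanish outside $[t_0-\delta,t_0]$. Then $\hat u(t+x)=0$ for $t\le t_0$ and $x<-\delta$, and \eqref{eq:mink} yields
\[
\|\sR u-Mu\|\le\varepsilon(\delta)\|u\|,\qquad\text{where}\quad
\varepsilon(\delta):=\max_{k\le N}|\eta_k|\bigl(J_k\cap[-\delta,0)\bigr)\to0\ \text{ as }\delta\downarrow0 .
\]
If $M$ is invertible, we take $t_0=\delta$ small and invert $\sR$ by a Neumann series. If $M\xi=0$ for some $\xi\ne0$, the functions $u=\xi\mathbf 1_{[t_0-\delta,t_0]}$ show that $\sR$ is not bounded below for any $t_0$. The last assertion is Theorem~\ref{thm:main}.
\end{proof}

For diagonal $a$ and $\Phi_0^\circ=\Phi_1^\circ=0$, condition \eqref{eq:det} is the one found in \cite[Sect.~2.3]{EKF19}. Related criteria for first order operators appear in \cite{EKF22}. In the terminology of delay equations \cite{HVL}, invertibility of $M$ means that $\Psi$ is ``atomic at zero''.

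\section{An application to waves and diffusion on metric graphs}\label{sec:appl}

Consider a finite metric graph without isolated vertices, with $\ell$ external and $m$ internal edges, and let $a=\lambda$ be diagonal and as in Assumption~\ref{asu}. Number the edge ends meeting at a vertex $\mathsf v$ by $j=1,\dots,d(\mathsf v)$, a loop being counted twice. At the $j$-th end, let $f_j(\mathsf v)$ be the value of $f$, let $\partial f_j(\mathsf v)$ be its derivative pointing into the edge, and let $\lambda_j(\mathsf v)$ be the value of the coefficient. At every vertex we impose
\begin{equation}\label{eq:vertex}
f_j(\mathsf v)-f_1(\mathsf v)=\int f\,d\sigma_{\mathsf v,j}\quad(2\le j\le d(\mathsf v)),\qquad
\sum_{j=1}^{d(\mathsf v)}\lambda_j(\mathsf v)\,\partial f_j(\mathsf v)=\int f'\,d\nu_{\mathsf v}.
\end{equation}
Here $\sigma_{\mathsf v,j}$ and $\nu_{\mathsf v}$ are arbitrary finite complex measures on the disjoint union of the open edges. They may be singular and need not be small. If they all vanish, \eqref{eq:vertex} consists of the usual continuity and Kirchhoff conditions.

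These are $\sum_{\mathsf v}d(\mathsf v)=N$ conditions of the form \eqref{eq:G} with $B=0$. The columns of the matrix in \eqref{eq:det} are indexed by the edge ends, and a vector $\xi$ in its kernel satisfies
\[
\xi_j(\mathsf v)=\xi_1(\mathsf v)\quad\text{for all }j
\qquad\text{and}\qquad
\sum_{j=1}^{d(\mathsf v)}\sqrt{\lambda_j(\mathsf v)}\,\xi_j(\mathsf v)=0
\]
at every vertex. Hence $\xi=0$. By Corollary~\ref{cor:det}, both problems in \eqref{eq:acp} with the vertex conditions \eqref{eq:vertex} are well-posed for every $1\le p<\infty$.

\appendix
\section{Three facts on semigroups and cosine families}\label{app}

Parts (a) and (b) below are \cite[Lem.~II.1.3]{EN} and \cite[Thm.~III.1.3]{EN}. Part (c) is due to Kisy\'nski \cite{Kis}, see \cite[Thm.~3.14.11]{ABHN}, and contains the definition of the phase space. We write $[D(A)]$ for $D(A)$ with the graph norm.

\begin{thm}\label{thm:app}
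Let $A$ be a closed operator on a Banach space $X$.
\begin{enumerate}
\item[(a)] If $A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$, then for all $x\in X$ and $t\ge0$ one has $\int_0^tT(r)x\,dr\in D(A)$ and $A\int_0^tT(r)x\,dr=T(t)x-x$.
\item[(b)] If $A$ generates a $C_0$-semigroup and $K\in\sL(X)$, then so does $A+K$ with domain $D(A)$.
\item[(c)] $A$ generates a cosine family if and only if there is a Banach space $V$ with $[D(A)]\hookrightarrow V\hookrightarrow X$ such that $(f,g)\mapsto(g,Af)$ with domain $D(A)\times V$ generates a $C_0$-semigroup on $V\times X$. The space $V$ is then unique up to equivalence of norms, and $V\times X$ is called the phase space.
\end{enumerate}
\end{thm}

\end{document}
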